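\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The irrotational two-component Camassa--Holm system]{Global solutions for the irrotational two-component Camassa--Holm system in two and three dimensions}
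\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-component Camassa--Holm system for irrotational flows in dimension $n\le 3$, that is, the two-component Euler--Poincar\'e equations projected onto gradient fields. We prove that smooth data with density bounded away from zero give global smooth solutions, without smallness or symmetry. For every irrotational initial velocity in $H^1$, these solutions converge strongly, along a subsequence, to a global conservative solution as the density vanishes. If a shallow water viscosity of strength $\gamma$ is added, the limit is instead $\alpha$-dissipative, with $1-\alpha=\exp(-2\pi\gamma/\sqrt{1-\gamma^2})$ for $\gamma<1$ and $\alpha=1$ for $\gamma\ge1$. For radial data the results hold for the Euler--Poincar\'e equations themselves. On the line they derive the $\alpha$-dissipative solutions of Grunert, Holden, and Raynaud as limits of classical solutions.
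\end{abstract}
\maketitle

\section{Introduction}

The two-component Camassa--Holm (2CH) system of Olver and Rosenau \cite{OR} reads
\begin{equation}\label{eq:2ch}
 m_t+um_x+2u_xm+\rho\rho_x=0,\qquad \rho_t+(u\rho)_x=0,\qquad m=u-u_{xx}.
\end{equation}
It models shallow water waves \cite{CI}, and for $\rho=0$ it is the Camassa--Holm (CH) equation \cite{CH}. Solutions of the CH equation can break in finite time, whereas those of \eqref{eq:2ch} stay smooth if the initial density is bounded away from zero \cite{GY}. Grunert, Holden, and Raynaud \cite{GHR12} proved that these smooth solutions converge to the conservative solution of the CH equation as the density tends to zero.

We prove results of both kinds in $\Real^n$, $n\le3$, for the system
\begin{subequations}\label{eq:sys}
\begin{align}
 m_t+\Q\big(u\cdot\nabla m+(\nabla u)^Tm+m\dv u\big)+\rho\nabla\rho&=\gamma\nabla(\rho\dv u),\\
 \rho_t+\dv(u\rho)&=0,
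\end{align}
\end{subequations}
where $m=u-\Delta u$ and $\curl u=0$. Here $\Q=\nabla\Delta^{-1}\dv$ is the projection onto gradient fields, and $\gamma\ge0$ is a constant. The principal case is $\gamma=0$. On the line, the term with $\gamma$ has the form of the viscosity in the Saint-Venant equations \cite{GP}.

With $\gamma=0$, and without $\Q$ and the constraint, \eqref{eq:sys} is the two-component Euler--Poincar\'e system \cite{HT,DX}, which for $\rho=0$ is the EPDiff equation \cite{HMR}. These equations do not preserve irrotationality. In \eqref{eq:sys} it is imposed by a force that does no work, just as incompressibility is imposed in the averaged Euler equations. We have not found \eqref{eq:sys} in the literature; its relation to water waves is indicated in Remark \ref{rem:ww}. The projection has no effect when $n=1$ or when the flow is radial.

There are three main results. First, a density that is bounded away from zero prevents all singularities, for data of any size and without symmetry (Theorem \ref{th:global}). Second, all data of finite energy have a global conservative weak solution, which is a strong limit of smooth solutions (Theorem \ref{th:limit} (i)). Third, for $\gamma>0$ the vanishing density limit is a weak solution of the inviscid equation that loses the fraction
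\begin{equation}\label{eq:alpha}
 \alpha(\gamma)=\begin{cases}1-\exp\Big(-\dfrac{2\pi\gamma}{\sqrt{1-\gamma^2}}\Big),&0\le\gamma<1,\\[2mm] 1,&\gamma\ge1,\end{cases}
\end{equation}
of the energy that concentrates at wave breaking (Theorem \ref{th:limit} (ii)). Thus one family of smooth flows produces the conservative solutions, the dissipative ones, and all the intermediate classes. In particular, radial solutions of the two-component Euler--Poincar\'e system with density bounded away from zero never blow up in two or three dimensions, and radial solutions of EPDiff continue past blow-up in each of these classes (Corollary \ref{cor:radial}).

On the line, conservative and dissipative solutions were constructed in \cite{BC1,BC2,HR,XZ}, and the approximation result of \cite{GHR12} was extended in \cite{GGH}. The intermediate, or $\alpha$-dissipative, solutions were introduced in \cite{GHR15} by prescribing the loss of energy at each collision of characteristics; see \cite{GL} for an Eulerian description in the Hunter--Saxton case. To our knowledge, those with $0<\alpha<1$ have not been derived from a regularization of the equation. We show that for $n=1$ our limit is exactly the solution of \cite{GHR15} (Theorem \ref{th:line}).

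Much less is known for $n\ge2$. Short-time solutions and blow-up criteria for the Euler--Poincar\'e equations can be found in \cite{CL,DX}. Li, Yu, and Zhai \cite{LYZ} proved blow-up for a class of radial solutions of EPDiff, and global existence for another class under a sign condition. Blow-up with swirl is treated in \cite{LYZh}. The homogeneous equations of Hunter--Saxton type can be integrated in any dimension \cite{KLMP,Mo}, but there the nonlocal term, which is our main difficulty, is a constant.

We now outline the proofs. With $v=\dv u$ and $D_t=\partial_t+u\cdot\nabla$, the inviscid system gives
\begin{equation*}
 D_t(v+i\rho)=-\tfrac12(v+i\rho)^2+F,\qquad F=\abs{u}^2-(1-\Delta)^{-1}\big(\abs{u}^2+\tfrac12v^2+\tfrac12\rho^2\big),
\end{equation*}
exactly as on the line. The one-dimensional theory rests on two facts: the energy bounds $F$ pointwise, and the characteristics are ordered. Both fail for $n\ge2$.

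For regularity we use the function $(\lambda^2+v^2+\rho^2)/\rho$, which for $\lambda=1$ goes back to \cite{CI,GY}. Let $\Lambda$ be the logarithm of its supremum for $\lambda=1$. An endpoint version of the space-time estimate of Xin and Zhang \cite{XZ} yields $\int\norm{F}_{\infty}dt\le C\Lambda^2$ on unit time intervals. This is too weak for Gronwall's lemma. After optimizing in $\lambda$, however, the growth of $\Lambda$ over a time $\tau$ is governed by $(\tau\int\norm{F}_\infty dt)^{1/2}$. The square root exactly compensates for the loss.

For compactness, let $e$ be the weak limit of $v^2+\rho^2$ along a sequence of solutions. We show that $\sqrt{e-v^2}$ is a subsolution of the continuity equation. An energy defect therefore behaves like additional mass, and mass cannot be created. No one-sided bound on $v$ is needed. That the 2CH system describes limits of CH solutions on the line is known from inverse spectral theory \cite{E}. Our argument is a commutator estimate in the spirit of DiPerna and Lions \cite{DL}. Finally, \eqref{eq:alpha} comes from an exact balance law of the viscous system. The reader may recognize $\sqrt{1-\alpha}$ as the classical restitution coefficient of a damped linear spring.

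Two questions remain open. We do not treat the unprojected Euler--Poincar\'e system without symmetry. Moreover, for $n\ge2$ we prove uniqueness of weak solutions only as long as a classical solution exists (Theorem \ref{th:ws}), and for that reason the convergence is along subsequences.

\section{Eulerian coordinates}

Throughout, $n\in\{1,2,3\}$, and $\norm{\cdot}_p$ is the norm of $L^p(\Real^n)$. The kernel $G$ of $(1-\Delta)^{-1}$ is positive, $G\in L^1\cap L^2$, $\nabla G\in L^1$, and
\begin{equation}\label{eq:G}
 \int_AG\,dx\le C\abs{A}^{2/3},\qquad \int_A\abs{\nabla G}dx\le C\abs{A}^{1/3}
\end{equation}
for all measurable sets $A$. For $n=3$ this follows from $G\le C\abs{x}^{-1}$ and $\abs{\nabla G}\le C\abs{x}^{-2}$, and for $n\le2$ from $G\in L^3$ and $\nabla G\in L^{3/2}$.

\begin{definition}
The set $\D$ consists of the pairs $(u,\rho)$ where $u\in H^1(\Real^n;\Real^n)$ is curl-free and $\rho=k+\bar\rho\ge0$, with a constant $k\ge0$ and $\bar\rho\in L^2$. Convergence in $\D$ means convergence of $(u,\bar\rho,k)$ in $H^1\times L^2\times\Real$. For an integer $s\ge3$, $\D^s$ is the subset where $(u,\bar\rho)\in H^{s+1}\times H^s$.
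\end{definition}

The constant $k$ does not change with time. We write
\begin{equation*}
 v=\dv u,\qquad e=v^2+\rho^2,\qquad a=(v^2+\bar\rho^2)^{1/2},\qquad E=\int(\abs{u}^2+a^2)\,dx.
\end{equation*}
Since $u$ is curl-free, $\Delta u=\nabla v$, $\norm{\nabla u}_2=\norm{v}_2$, and $\norm{\nabla u}_p\le C_p\norm{v}_p$ for $1<p<\infty$.

\subsection{Equivalent system}
As $m=u-\nabla v$ is curl-free as well,
\begin{equation}\label{eq:ad}
\begin{aligned}
 u\cdot\nabla m+(\nabla u)^Tm+vm&=\nabla(u\cdot m)+vm\\
 &=vu+\nabla\big(\abs{u}^2+\tfrac12v^2-\dv(vu)\big).
\end{aligned}
\end{equation}
Because $\nabla\dv=\Delta\Q$, applying $(1-\Delta)^{-1}$ turns \eqref{eq:sys} into
\begin{subequations}\label{eq:eq}
\begin{align}
 u_t+\Q(vu)+\nabla P&=0,\label{eq:u}\\
 \rho_t+\dv(u\rho)&=0,\label{eq:rho}\\
 P-\Delta P&=\abs{u}^2+\tfrac12e-\gamma\rho v.
\end{align}
\end{subequations}
More precisely, $P=\frac12k^2+\bar P$ with
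\begin{equation}\label{eq:P}
 \bar P=G*\big(\abs{u}^2+\tfrac12a^2-\gamma\bar\rho v+k(\bar\rho-\gamma v)\big).
\end{equation}
Let $F=\abs{u}^2-P$ and $\bar F=\abs{u}^2-\bar P$. The divergence of \eqref{eq:u} is
\begin{equation}\label{eq:v}
 v_t+\dv(uv)=\tfrac12e+F-\gamma\rho v=\tfrac12a^2+k\bar\rho+\bar F-\gamma\rho v.
\end{equation}
For smooth solutions, \eqref{eq:v} and \eqref{eq:rho} imply
\begin{align}
 e_t+\dv(ue)&=2Fv-2\gamma\rho v^2,\label{eq:e}\\
 (a^2)_t+\dv(ua^2)&=2\bar Fv-2\gamma\rho v^2,\label{eq:a}
\end{align}
while \eqref{eq:u} gives
\begin{equation}\label{eq:L2}
 \frac{d}{dt}\norm{u}_2^2=-2\int\bar Fv\,dx.
\end{equation}
Hence
\begin{equation}\label{eq:energy}
 E(t)+2\gamma\int_0^t\!\!\int\rho v^2\,dxdt'=E(0).
\end{equation}
Unless otherwise stated, constants $C$ depend only on upper bounds for $E(0)$, $k$, and $\gamma$. From $H^1\subset L^4$, $G\in L^1\cap L^2$, and \eqref{eq:P} we get
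\begin{equation}\label{eq:F2}
 \norm{\bar F(t)}_2\le C.
\end{equation}

\begin{remark}\label{rem:ww}
Let $\gamma=0$ and $k=1$. A formal expansion about the state of rest shows that $H=2\rho-1$ and $V=2\Q(u/\rho)$ satisfy the Boussinesq system for irrotational water waves,
\begin{equation*}
 H_t+\dv(HV)=0,\qquad (1-\Delta)V_t+\nabla\big(H+\tfrac12\abs{V}^2\big)=0,
\end{equation*}
up to cubic terms and quadratic terms with at least three derivatives. Such terms are neglected in the Boussinesq approximation. We make no use of this.
\end{remark}

\subsection{Short-time solutions}
A classical solution is one with values in $\D^s$ for some $s\ge3$, such that $(u,\bar\rho)$ is continuous in time in $H^{s+1}\times H^s$ and $C^1$ in $H^s\times H^{s-1}$. Then $v$ and $\rho$ are $C^1$ functions, and the identities above hold.

\begin{theorem}\label{th:short}
For data in $\D^s$, the system \eqref{eq:eq} has a unique classical solution in $\D^s$ on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $a$ is unbounded on $[0,T^*)\times\Real^n$.
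\end{theorem}

\begin{proof}
Consider, without the constraint on $\curl u$, the transport equations
\begin{equation*}
 u_t+u\cdot\nabla u=\Q(u\cdot\nabla u-vu)-\nabla\bar P,\qquad \bar\rho_t+u\cdot\nabla\bar\rho=-\rho v.
\end{equation*}
We have $\dv(u\cdot\nabla u-vu)=\sum_{i,l}\partial_iu_l\,\partial_lu_i-v^2$ and $\norm{\Q f}_{H^{\sigma+1}}\le C(\norm{f}_2+\norm{\dv f}_{H^\sigma})$. The right-hand sides therefore define a map of $H^{\sigma+1}\times H^\sigma$ into itself that is Lipschitz on bounded sets, for every $\sigma\ge2$. The usual iteration \cite[Ch.~2]{Ma}, with bounds for $\sigma=s$ and contraction for $\sigma=s-1$, gives a unique solution, which exists as long as $Y=\norm{u}_{H^{s+1}}+\norm{\bar\rho}_{H^s}$ stays bounded. The sign of $\rho$ is preserved. As the first right-hand side is a gradient, $\curl u$ solves a linear homogeneous transport equation and remains zero. Then $\Q(u\cdot\nabla u)=u\cdot\nabla u$, and we recover \eqref{eq:eq}.

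Moser's inequality bounds the commutators in the $H^s$ estimate for $\bar\rho$ by a multiple of $\norm{\nabla u}_\infty\norm{\bar\rho}_{H^s}+\norm{\bar\rho}_\infty\norm{\nabla u}_{H^s}$. Applied to the other terms as well, it yields
\begin{equation*}
 Y'\le C_s\big(1+\norm{u}_\infty+\norm{\nabla u}_\infty+\norm{\bar\rho}_\infty\big)Y.
\end{equation*}
The identity
\begin{equation}\label{eq:urep}
 u=G*u-\nabla G*v
\end{equation}
gives $\norm{u}_\infty\le C(1+\norm{v}_\infty)$. The logarithmic inequality for singular integrals \cite{BKM} gives $\norm{\nabla u}_\infty\le C(1+\norm{v}_\infty)\log(2+Y)$. If $a$ is bounded, $Y$ thus grows at most double exponentially.
\end{proof}

\section{Global classical solutions}

In the next two lemmas $(u,\rho)$ is a classical solution, and $I\subset[0,T^*)$ is a compact interval of length at most one.

\begin{lemma}\label{lem:L3}
For all $K>0$,
\begin{equation}\label{eq:L3}
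 \int_I\int_{\{a>K\}}a^2\,dxdt\le\frac CK.
\end{equation}
In particular, $\norm{a}_{L^p(I\times\Real^n)}\le C_p$ for $2\le p<3$.
\end{lemma}

\begin{proof}
Let $g(a)=Ka/(K+a)$. Then
\begin{equation*}
 0\le ag'\le g\le a,\qquad g-ag'=\frac{Ka^2}{(K+a)^2}.
\end{equation*}
Put $H=\bar F-\gamma\rho v$. By \eqref{eq:a}, $D_ta=-\frac12va+Hv/a$ where $a>0$. The function $\psi=vg(a)$ is $C^1$ in $(v,\bar\rho)$, with vanishing gradient at $a=0$, and \eqref{eq:v} gives
\begin{equation}\label{eq:psi}
 \psi_t+\dv(u\psi)=\tfrac12v^2(g-ag')+\tfrac12\bar\rho^2g+k\bar\rho g+H\Big(g+\frac{v^2g'}{a}\Big).
\end{equation}
The last term is at most $2\abs{\bar F}a+2\gamma\rho\abs{v}g$ in absolute value. If $\abs{\bar\rho}\le8\gamma\abs{v}$, then $g\le(1+8\gamma)\abs{v}$. Otherwise $2\gamma\abs{\bar\rho v}g\le\frac14\bar\rho^2g$. In both cases
\begin{equation*}
 2\gamma\rho\abs{v}g\le\tfrac14\bar\rho^2g+2\gamma ka^2+2(1+8\gamma)\gamma\rho v^2.
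\end{equation*}
The right-hand side of \eqref{eq:psi} is therefore at least
\begin{equation*}
 \tfrac14a^2(g-ag')-C\big(a^2+\abs{\bar F}a+\gamma\rho v^2\big).
\end{equation*}
We integrate over $I\times\Real^n$ and use $\abs{\psi}\le a^2$, \eqref{eq:energy}, and \eqref{eq:F2} to obtain
\begin{equation*}
 \int_I\int a^2(g-ag')\,dxdt\le C.
\end{equation*}
Since $g-ag'\ge K/4$ for $a>K$, this proves \eqref{eq:L3}. The left-hand side of \eqref{eq:L3} is also at most $E(0)$. Multiplying it by $(p-2)K^{p-3}$ and integrating in $K$ gives the bound in $L^p$ for $2<p<3$.
\end{proof}

\begin{lemma}\label{lem:F}
If $a\le M$ on $I\times\Real^n$, then
\begin{equation*}
 \int_I\norm{F(t)}_\infty dt\le C\log^2(2+M).
\end{equation*}
\end{lemma}

\begin{proof}
Let $N$ be the least positive integer with $2^N\ge M$. For $1\le l\le N$ set
\begin{equation*}
 A_l(t)=\{x\mid 2^{l-1}<a(t,x)\le2^l\},\qquad b_l(t)=2^l\abs{A_l(t)}^{1/3}.
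\end{equation*}
By \eqref{eq:L3} with $K=2^{l-1}$ we have $\int_Ib_l^3\,dt\le C$, uniformly in $l$. Split $\Real^n$ into $\{a\le1\}$ and the sets $A_l$. From \eqref{eq:urep} and \eqref{eq:G},
\begin{equation*}
 \norm{u}_\infty\le\norm{G}_2\norm{u}_2+\norm{\nabla G}_1+C\sum_{l=1}^Nb_l.
\end{equation*}
In the same way $\norm{G*a^2}_\infty\le\norm{G}_1+C\sum_lb_l^2$. In \eqref{eq:P} we have $\abs{\bar\rho v}\le a^2$, and the terms $\abs{u}^2$ and $k(\bar\rho-\gamma v)$ are bounded in $L^2$, so that their convolutions with $G$ are bounded. Thus
\begin{equation*}
 \norm{F(t)}_\infty\le C\Big(1+\sum_{l=1}^Nb_l(t)\Big)^2.
\end{equation*}
The triangle inequality in $L^2(I)$ gives $\int_I\norm{F}_\infty dt\le C(1+N)^2$.
\end{proof}

We can now prove the first main result. For $\lambda\ge1$ define
\begin{equation*}
 \Phi_\lambda=\frac{\lambda^2+v^2+\rho^2}{\rho}.
\end{equation*}
Note that $\Phi_1\ge\max(2,\sqrt e,1/\rho)$ and $\Phi_1\le\Phi_\lambda\le\lambda^2\Phi_1$.

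\begin{theorem}\label{th:global}
Let $n\le3$, $\gamma\ge0$, and $s\ge3$. If $(u_0,\rho_0)\in\D^s$ and $\inf\rho_0>0$, then the classical solution of \eqref{eq:sys} exists in $\D^s$ for all $t\ge0$. Moreover,
\begin{equation}\label{eq:bound}
 \log\norm{\Phi_1(t)}_\infty\le C\exp(Ct)\log\norm{\Phi_1(0)}_\infty,
\end{equation}
where $C$ depends only on upper bounds for $E(0)$, $k$, and $\gamma$.
\end{theorem}

\begin{proof}
Since $D_t\rho=-v\rho$, the density is bounded away from zero on compact subintervals of $[0,T^*)$. Hence
\begin{equation*}
 \Lambda(t)=\log\sup_{[0,t]\times\Real^n}\Phi_1
\end{equation*}
is finite for $t<T^*$, and $\Lambda\ge\log2$. By \eqref{eq:rho}, \eqref{eq:e}, and $2\lambda\abs{v}\le\lambda^2+v^2$,
\begin{equation}\label{eq:Phi}
 D_t\Phi_\lambda=(\lambda^2+2F)\frac v\rho-2\gamma v^2\le\Big(\frac\lambda2+\frac{\abs{F}}{\lambda}\Big)\Phi_\lambda.
\end{equation}

Let $I=[t_0,t_1]\subset[0,T^*)$ have length at most $\tau\le1$, and write $\Lambda_i=\Lambda(t_i)$. On $I$ we have $a\le\sqrt e+k\le2\exp\Lambda_1$. Lemma \ref{lem:F} gives
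\begin{equation*}
 \int_I\norm{F}_\infty dt\le C_1\Lambda_1^2,
\end{equation*}
where $C_1\ge1$ does not depend on $I$. Integrating \eqref{eq:Phi} along characteristics, we find for every constant $\lambda\ge1$ that
\begin{equation*}
 \Lambda_1\le\Lambda_0+2\log\lambda+\frac{\lambda\tau}{2}+\frac{C_1\Lambda_1^2}{\lambda}.
\end{equation*}
Fix $\tau=1/(8C_1)$ and take $\lambda=4C_1\Lambda_1$. Each of the last two terms then equals $\Lambda_1/4$, and $2\log\lambda\le\Lambda_1/4+C$. Therefore
\begin{equation*}
 \Lambda_1\le4\Lambda_0+4C\le C_2\Lambda_0.
\end{equation*}
Neither $\tau$ nor $C_2$ depends on $t_0$, so iteration proves \eqref{eq:bound} on $[0,T^*)$. By Theorem \ref{th:short}, $T^*=\infty$.
\end{proof}

\begin{remark}
A single zero of the density can destroy the conclusion. Let $\gamma=0$ and take radial data with $\rho_0(0)=0$ and $v_0(0)<0$. At the origin $u=0$ and $\rho=0$, so that $v_t=-\frac12v^2-P\le-\frac12v^2$. Hence $T^*\le2/\abs{v_0(0)}$.
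\end{remark}

\section{Global weak solutions and the vanishing density limit}

We say that $f_t+\dv g\le S$ holds with datum $f_0$ if
\begin{equation*}
 \int_0^\infty\!\!\int(f\phi_t+g\cdot\nabla\phi+S\phi)\,dxdt+\int f_0\,\phi(0,\cdot)\,dx\ge0
\end{equation*}
for all nonnegative $\phi\in C_c^\infty([0,\infty)\times\Real^n)$, and similarly for equations. For functions of $(t,x)$, $L^p_\loc$ refers to $[0,\infty)\times\Real^n$. For $\alpha\in[0,1]$ let
\begin{equation*}
 \beta_\alpha(v)=v_+^2+(1-\alpha)v_-^2,\qquad v_\pm=\max(\pm v,0).
\end{equation*}

\begin{definition}\label{def:weak}
A weak global solution of the inviscid system with data $(u_0,\rho_0)\in\D$ is a map $(u,\rho)\colon[0,\infty)\to\D$ with these initial values such that
\begin{enumerate}[(i)]
\item $(u,\bar\rho)$ is bounded and weakly continuous in $H^1\times L^2$, and $a\in L^p((0,T)\times\Real^n)$ for all $T$ and $2\le p<3$;
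\item \eqref{eq:eq} holds with $\gamma=0$ in the sense of distributions;
\item $e_t+\dv(ue)\le2Fv$ holds with datum $v_0^2+\rho_0^2$.
\end{enumerate}
It is conservative if equality holds in (iii). If $\rho=0$, it is $\alpha$-dissipative if
\begin{equation}\label{eq:adiss}
 \beta_\alpha(v)_t+\dv\big(u\beta_\alpha(v)\big)=F\beta_\alpha'(v)\quad\text{with datum }\beta_\alpha(v_0).
\end{equation}
\end{definition}

At wave breaking, energy leaves through $v=-\infty$ and returns through $v=+\infty$. Equation \eqref{eq:adiss} says that exactly the fraction $1-\alpha$ returns.

In view of \eqref{eq:rho}, condition (iii) is equivalent to $(a^2)_t+\dv(ua^2)\le2\bar Fv$. Here $a^2$, $ua^2$, and $\bar Fv$ are integrable on $(0,T)\times\Real^n$, as $u\in L^\infty_tL^5_x$ and $a^2\in L^{5/4}$. Moreover \eqref{eq:L2} holds, because $u_t\in L^\infty_tH^{-1}_x$. Hence $E(t)\le E(0)$, with equality for almost every $t$ if the solution is conservative.

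\begin{theorem}\label{th:limit}
Let $n\le3$, $\gamma\ge0$, and $(u_0,\rho_0)\in\D$, and assume that $\gamma=0$ or $\rho_0=0$. Let $(u_0^j,\rho_0^j)\in\D^3$, with $\inf\rho_0^j>0$, converge to $(u_0,\rho_0)$ in $\D$. Denote by $(u^j,\rho^j)$ the global classical solutions of \eqref{eq:sys}. Then, along a subsequence,
\begin{equation*}
 u^j\to u\ \text{ in }C([0,T];L^5_\loc(\Real^n)),\qquad (\nabla u^j,\rho^j)\to(\nabla u,\rho)\ \text{ in }L^p_\loc,
\end{equation*}
for all $T$ and $p<3$. The limit is a weak global solution of the inviscid system with data $(u_0,\rho_0)$. Furthermore,
\begin{enumerate}[(i)]
\item if $\gamma=0$, the solution is conservative;
\item if $\rho_0=0$, then $\rho=0$, and $u$ is $\alpha$-dissipative with $\alpha=\alpha(\gamma)$ given by \eqref{eq:alpha}.
\end{enumerate}
\end{theorem}

Approximating data always exist: mollify, and add $1/j$ to the density. Thus all data in $\D$ have a conservative solution, and every curl-free $u_0\in H^1$ has an $\alpha$-dissipative solution for each $\alpha\in[0,1]$.

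The proof needs two lemmas. In the first one, $e$ and $F$ are not assumed to be given by $u$ and $\rho$.

\begin{lemma}\label{lem:defect}
Let $u\in L^\infty([0,\infty);H^1)$ with $\nabla u\in L^{5/2}_\loc$, and let $v=\dv u$. Let $F\in L^2_\loc$, and let $e\in L^{5/4}_\loc\cap L^\infty([0,\infty);L^1_\loc(\Real^n))$ satisfy $e\ge v^2$. Assume that
\begin{equation*}
 v_t+\dv(uv)=\tfrac12e+F,\qquad e_t+\dv(ue)\le2Fv,
\end{equation*}
with data $v_0\in L^2$ and $e_0\in L^1_\loc(\Real^n)$, where $e_0\ge v_0^2$. Then $R=(e-v^2)^{1/2}$ satisfies
\begin{equation*}
 R_t+\dv(uR)\le0\quad\text{with datum }(e_0-v_0^2)^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\eta$ be the square of a smooth function supported in the unit ball, with $\int\eta=1$. Put $\eta_\epsi=\epsi^{-n}\eta(\cdot/\epsi)$, and write $f_\epsi=\eta_\epsi*f$ for convolution in space. Then
\begin{equation}\label{eq:eta}
 \abs{\nabla\eta_\epsi}\le C\epsi^{-1-n/2}\sqrt{\eta_\epsi}.
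\end{equation}
Set $Z=v+iR$, $S=e_\epsi-v_\epsi^2$, and, suppressing $t$,
\begin{equation*}
 \delta(x,y)=\abs{Z(y)-v_\epsi(x)},\quad\text{so that}\quad \delta^2=e(y)-2v_\epsi(x)v(y)+v_\epsi(x)^2.
\end{equation*}
In the integrals below, $\eta_\epsi$ and $\nabla\eta_\epsi$ are evaluated at $x-y$. We have
\begin{gather*}
 S=\int\eta_\epsi\delta^2\,dy,\qquad \nabla S=\int\nabla\eta_\epsi\,\delta^2\,dy,\\
 \int\nabla\eta_\epsi\cdot u(y)\,\delta^2\,dy=\dv(ue)_\epsi-2v_\epsi\dv(uv)_\epsi+v_\epsi^3.
\end{gather*}
The function $v_\epsi$ is absolutely continuous in $t$, and the mollified equations give
\begin{equation*}
 S_t\le-\int\nabla\eta_\epsi\cdot u(y)\,\delta^2\,dy-v_\epsi S+2\big((Fv)_\epsi-F_\epsi v_\epsi\big).
\end{equation*}
Since $\int\nabla\eta_\epsi\cdot(u_\epsi(x)-u(y))\,dy=-v_\epsi(x)$, this can be written as
\begin{equation}\label{eq:S}
 S_t+u_\epsi\cdot\nabla S+2v_\epsi S\le\mathcal C_1+\mathcal C_2,
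\end{equation}
with datum $(e_0)_\epsi-(v_0)_\epsi^2$, where
\begin{align*}
 \mathcal C_1&=\int\nabla\eta_\epsi\cdot\big(u_\epsi(x)-u(y)\big)\big(\delta^2-S(x)\big)\,dy,\\
 \mathcal C_2&=2\int\eta_\epsi\big(F(y)-F(x)\big)\big(v(y)-v_\epsi(x)\big)\,dy.
\end{align*}

The key point is that both errors contain a factor $\sqrt S$. For a function $f$ of $y$, let $[f]_p$ be its $L^p$ norm with respect to normalized Lebesgue measure on the ball $B_\epsi(x)$. As $\abs{v(y)-v_\epsi(x)}\le\delta$, the Cauchy--Schwarz inequality gives
\begin{equation*}
 \abs{\mathcal C_2}\le C\sqrt S\,[F-F(x)]_2.
\end{equation*}
In $\mathcal C_1$ we factor $\delta^2-S=(\delta+\sqrt S)(\delta-\sqrt S)$ and note that $\int\eta_\epsi(\delta+\sqrt S)^2dy\le4S$. By \eqref{eq:eta} and H\"older's inequality,
\begin{equation*}
 \abs{\mathcal C_1}\le C\sqrt S\,\epsi^{-1}[u-u_\epsi(x)]_{10}\,[\delta-\sqrt S]_{5/2}.
\end{equation*}
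As $n\le3$, the Sobolev--Poincar\'e inequality gives $\epsi^{-1}[u-u_\epsi(x)]_{10}\le C[\nabla u]_{5/2}$. Comparing both $\delta$ and $\sqrt S$ with $\abs{Z(x)-v_\epsi(x)}$, we get from the triangle inequality
\begin{equation*}
 |\delta-\sqrt S|\le\abs{Z(y)-Z(x)}+C[Z-Z(x)]_2.
\end{equation*}
Altogether $\abs{\mathcal C_1}+\abs{\mathcal C_2}\le c_\epsi\sqrt S$, where
\begin{equation*}
 c_\epsi=C[\nabla u]_{5/2}\,[Z-Z(x)]_{5/2}+C[F-F(x)]_2.
\end{equation*}
The factor $[\nabla u]_{5/2}$ is bounded in $L^{5/2}_\loc$. Since $\abs{Z}=\sqrt e\in L^{5/2}_\loc$ and $F\in L^2_\loc$, continuity of translations shows that $c_\epsi\to0$ in $L^1_\loc$.

For $\kappa>0$, we multiply \eqref{eq:S} by $\frac12(S+\kappa)^{-1/2}$ and obtain
\begin{equation*}
 \partial_t\sqrt{S+\kappa}+\dv\big(u_\epsi\sqrt{S+\kappa}\big)\le\tfrac12c_\epsi+\sqrt\kappa\abs{v_\epsi}
\end{equation*}
with the corresponding datum. To justify the chain rule, extend $S$ to $t<0$ by its datum and mollify in time. The multiplier is a positive, bounded, and continuous function of $S$, and all terms of \eqref{eq:S} other than $S_t$ are locally integrable. Now let $\kappa\to0$ and then $\epsi\to0$. We have $\sqrt S\to R$ and $u_\epsi\to u$ in $L^2_\loc$, and the data converge in the same way.
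\end{proof}

The second lemma provides the balance law behind \eqref{eq:alpha}. Let
\begin{equation*}
 q(\sigma)=\sigma^2-2\gamma\sigma+1,\qquad \chi(\sigma)=\exp\Big(-\int_\sigma^\infty\frac{2\gamma}{\abs{q(\sigma')}}\,d\sigma'\Big)\in[0,1].
\end{equation*}
If $\gamma<1$, then $q>0$ and $\int_\Real q^{-1}d\sigma=\pi/\sqrt{1-\gamma^2}$. If $\gamma\ge1$, then $q$ has a largest zero $\sigma_+>0$ where the integral diverges, so that $\chi=0$ on $(-\infty,\sigma_+]$. In both cases $\chi$ is continuous, with $\chi(+\infty)=1$ and $\chi(-\infty)=1-\alpha(\gamma)$.

\begin{lemma}\label{lem:law}
For $\rho>0$ let
\begin{equation*}
 \Psi(v,\rho)=(v^2-2\gamma\rho v+\rho^2)\chi(v/\rho),\qquad \Theta(v,\rho)=2v\chi(v/\rho).
\end{equation*}
These functions extend continuously to $\rho\ge0$, with $\Psi(v,0)=\beta_\alpha(v)$ and $\Theta(v,0)=\beta_\alpha'(v)$, where $\alpha=\alpha(\gamma)$. Classical solutions with $\rho>0$ satisfy
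\begin{equation}\label{eq:law}
 \Psi_t+\dv(u\Psi)=F\Theta.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from the limits of $\chi$. Where $\chi>0$ we have $q\chi'=2\gamma\chi$. Hence $\varphi=q\chi$ is $C^1$ on $\Real$, with $\varphi'=2\sigma\chi$. For $\sigma=v/\rho$, equations \eqref{eq:v} and \eqref{eq:rho} give $D_t\sigma=\frac12\rho q(\sigma)+F/\rho$. Therefore
\begin{equation*}
 D_t\big(\rho\varphi(\sigma)\big)=-\rho^2\sigma q\chi+2\rho\sigma\chi\Big(\frac12\rho q+\frac F\rho\Big)=2\sigma\chi F.
\end{equation*}
As $\Psi=\rho^2\varphi(\sigma)$, multiplication by $\rho$ yields \eqref{eq:law}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit}]
\emph{Step 1: Weak limits.} By \eqref{eq:energy}, \eqref{eq:F2}, and \eqref{eq:eq}, $(u^j,\bar\rho^j)$ is bounded in $H^1\times L^2$ and its time derivative in $H^{-1}\times H^{-2}$, uniformly in $t$. By Lemma \ref{lem:L3}, $a^j$ and $\nabla u^j$ are bounded in $L^p((0,T)\times\Real^n)$ for $2\le p<3$. We pass to a subsequence such that $(u^j,\bar\rho^j)(t)\rightharpoonup(u,\bar\rho)(t)$ for every $t$, and, for every $T$,
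\begin{equation*}
 u^j\to u\ \text{ in }C([0,T];L^5_\loc(\Real^n)),\qquad (a^j)^2\rightharpoonup h\ \text{ in }L^{5/4}((0,T)\times\Real^n).
\end{equation*}
The limit has property (i) of Definition \ref{def:weak}, and it satisfies \eqref{eq:rho} with datum $\rho_0$. Moreover $h\in L^\infty_tL^1_x$, and $h\ge v^2+\bar\rho^2$ by convexity. The weak limit of $e^j$ is $e^*=h+2k\bar\rho+k^2$.

We will use the following fact twice:
\begin{equation}\label{eq:mass}
 0\le f\in L^\infty_tL^2_x,\quad f_t+\dv(uf)\le0\text{ with datum }0\quad\Longrightarrow\quad f=0.
\end{equation}
It follows by testing with $(T-t)_+\phi(x/L)$ for a cutoff function $\phi$ and letting $L\to\infty$, since $uf\in L^\infty_tL^1_x$.

If $\rho_0=0$, then $k=0$, and $\rho=0$ by \eqref{eq:mass}. The nonnegative functions $\rho^j$ then tend to zero in $L^1_\loc$, and hence in $L^2_\loc$ by the bound in $L^{5/2}_\loc$. Under either assumption of the theorem, therefore, $\gamma\rho^jv^j\to0$ in $L^1_\loc$.

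\emph{Step 2: The limit equations.} The quadratic terms in \eqref{eq:P} converge weakly in $L^{5/4}((0,T)\times\Real^n)$, and the linear ones in $L^2((0,T)\times\Real^n)$. Since $G,\nabla G\in L^1$, the functions $P^j$ and $\nabla P^j$ converge weakly in $L^{5/4}_\loc$ to $P^*=G*(\abs{u}^2+\frac12e^*)$ and $\nabla P^*$. By \eqref{eq:F2}, $F^j\rightharpoonup F^*=\abs{u}^2-P^*$ in $L^2_\loc$. Writing
\begin{equation*}
 F^jv^j=|u^j|^2v^j-\dv(P^ju^j)+u^j\cdot\nabla P^j,
\end{equation*}
we see that $F^jv^j\to F^*v$ against test functions. Likewise $u^je^j\to ue^*$ against test functions, and $v^ju^j\rightharpoonup vu$ in $L^2((0,T);H^{-1})$. Thus \eqref{eq:u} holds with $P^*$ in place of $P$, and \eqref{eq:v} and \eqref{eq:e} give
\begin{equation}\label{eq:lim}
 v_t+\dv(uv)=\tfrac12e^*+F^*,\qquad e^*_t+\dv(ue^*)\le2F^*v,
\end{equation}
with equality if $\gamma=0$. The data are $v_0$ and $v_0^2+\rho_0^2$, because the initial values converge strongly.

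\emph{Step 3: Strong convergence.} By Lemma \ref{lem:defect}, $R=(e^*-v^2)^{1/2}$ is a subsolution of the continuity equation with datum $\rho_0$. We have $R\ge\rho\ge0$ and
\begin{equation*}
 (R-\rho)^2\le R^2-\rho^2=h-v^2-\bar\rho^2\le h.
\end{equation*}
So \eqref{eq:mass} applies to $f=R-\rho$, and $e^*=v^2+\rho^2$. It follows that $(v^j,\rho^j)\to(v,\rho)$ in $L^2_\loc$. Since $u^j-u$ is curl-free and tends to zero in $L^2_\loc$, also $\nabla u^j\to\nabla u$ in $L^2_\loc$. Interpolation gives convergence in $L^p_\loc$ for all $p<3$. Now $P^*=P$ and $F^*=F$, so $(u,\rho)$ is a weak global solution. By \eqref{eq:lim} it is conservative when $\gamma=0$.

\emph{Step 4: The dissipation law.} Let $\rho_0=0$. The functions $\Psi$ and $\Theta$ are continuous, and homogeneous of degree two and one. By Step 3, $\Psi(v^j,\rho^j)\to\beta_\alpha(v)$ in $L^{5/4}_\loc$ and $\Theta(v^j,\rho^j)\to\beta_\alpha'(v)$ in $L^2_\loc$. Also $\Psi(v_0^j,\rho_0^j)\to\beta_\alpha(v_0)$ in $L^1_\loc(\Real^n)$. Passing to the limit in \eqref{eq:law} gives \eqref{eq:adiss}.
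\end{proof}

\section{Uniqueness and radial solutions}

The weak solutions continue the classical ones, as we show next. In particular, for the data of Theorem \ref{th:global}, the smooth solution of the inviscid system is its only weak global solution.

\begin{theorem}\label{th:ws}
A weak global solution with data in $\D^3$ coincides with the classical solution of the inviscid system on $[0,T^*)$.
\end{theorem}

\begin{proof}
We use the relative energy method \cite{Da}. Let $\mathcal H$ be the Hilbert space of pairs $X=(u,\bar\rho)\in H^1\times L^2$ with $u$ curl-free, normed by $\norm{X}^2=E$. Let $Y=(\varphi,f)\in\mathcal H\cap(H^4\times H^3)$ and $\psi=\dv\varphi$. Testing \eqref{eq:u} with $(1-\Delta)\varphi$ and \eqref{eq:rho} with $f$, we find that a weak solution satisfies
\begin{equation}\label{eq:abstract}
 \langle X_t,Y\rangle=B(X,X;Y)+A(X,Y).
\end{equation}
Here $A(X,Y)=k\int(\bar\rho\psi-vf)\,dx$ is skew-symmetric, and $B$ is the trilinear form, symmetric in its first two arguments, with
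\begin{equation*}
 B(X,X;Y)=\int\Big(vu\cdot(\nabla\psi-\varphi)+\big(\abs{u}^2+\tfrac12a^2\big)\psi+\bar\rho\,u\cdot\nabla f\Big)dx.
\end{equation*}
We have $\abs{B(X,X;Y)}\le C\norm{Y}_{H^4\times H^3}\norm{X}^2$, and integration by parts gives $B(Y,Y;Y)=0$. By polarization, $B(Y,Y;X)=-2B(X,Y;Y)$ for smooth $X$.

Now let $Y(t)$ be the classical solution. It satisfies \eqref{eq:abstract} as well, so
\begin{equation*}
 \langle Y_t,X\rangle=-2B(X,Y;Y)+A(Y,X),
\end{equation*}
first for smooth $X$ and then, by density, for all $X\in\mathcal H$. For the weak solution $X(t)$ we obtain $\frac{d}{dt}\langle X,Y\rangle=B(X-Y,X-Y;Y)$. Since $\norm{X(t)}^2\le E(0)=\norm{Y(t)}^2$,
\begin{equation*}
 \norm{X(t)-Y(t)}^2\le C\int_0^t\norm{Y}_{H^4\times H^3}\norm{X-Y}^2dt',
\end{equation*}
and Gronwall's lemma gives $X=Y$.
\end{proof}

We call $(u,\rho)$ radial if $u(Ox)=Ou(x)$ and $\rho(Ox)=\rho(x)$ for all orthogonal matrices $O$. Radial fields are curl-free. The right-hand side of \eqref{eq:ad} is the continuous extension of the left-hand side to curl-free fields in $H^1$, and gives it a meaning as a distribution.

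\begin{corollary}\label{cor:radial}
Let $n\in\{2,3\}$, and consider the two-component Euler--Poincar\'e system
\begin{equation*}
 m_t+u\cdot\nabla m+(\nabla u)^Tm+m\dv u+\rho\nabla\rho=0,\qquad\rho_t+\dv(u\rho)=0,
\end{equation*}
with $m=u-\Delta u$ and radial data $(u_0,\rho_0)\in\D$.
\begin{enumerate}[(i)]
\item If the data belong to $\D^s$ and $\inf\rho_0>0$, there is a global classical solution in $\D^s$.
\item There is always a radial, conservative, weak global solution.
\item If $\rho_0=0$, there is a radial $\alpha$-dissipative solution of EPDiff for every $\alpha\in[0,1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
The system \eqref{eq:sys} is invariant under orthogonal transformations, so its classical solutions with radial data are radial by uniqueness. In Theorem \ref{th:limit} we choose radial approximating data, and the limit is then radial too. For a radial solution $vu$ is a radial field, hence $\Q(vu)=vu$. By \eqref{eq:ad}, the projection can be dropped from \eqref{eq:sys}.
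\end{proof}

The classes of solutions are indeed different in each dimension.

\begin{proposition}
There is a radial $u_0\in C_c^\infty$ such that limits in Theorem \ref{th:limit} (ii) with different values of $\alpha(\gamma)$ never coincide.
\end{proposition}

\begin{proof}
Let $b\in C_c^\infty$ be radial and nonnegative with $\norm{b}_2=1$. Let $u_0$ be the radial field with divergence
\begin{equation*}
 v_0(x)=\epsi^{n/2}b(x)-\epsi^{-n/2}b(x/\epsi).
\end{equation*}
It has compact support since $\int v_0\,dx=0$. As $\epsi\to0$, the quantities $\norm{v_0}_1$, $\norm{(v_0)_+}_2$, and $\norm{u_0}_2$ are $o(1)$, and $v_0^2\,dx$ tends to the unit mass at the origin.

Suppose $u$ is a limit for two values of $\gamma$ with different $\alpha$. One of them is less than one, so $u$ inherits the $L^p$ bounds of Lemma \ref{lem:L3} with absolute constants. Taking linear combinations, we see that \eqref{eq:adiss} holds for both $\alpha=1$ and $\alpha=0$. Let $t\le1$. The law for $\alpha=1$, together with \eqref{eq:F2} and \eqref{eq:L2}, gives
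\begin{equation*}
 \norm{v_+(t)}_2\le o(1)+Ct,\qquad\norm{u(t)}_2^2\le o(1)+Ct.
\end{equation*}
Let $0\le\phi\in C_c^\infty(\Real^n)$ with $\phi(0)=1$. Since $u\in L^\infty_tL^6_x$ and $v\in L^{12/5}$, we have $\int_0^t\!\int\abs{u}v^2\,dxdt'\le Ct^{1/6}$. The law for $\alpha=0$ then gives $\int\phi v^2(t)\,dx\ge1-o(1)-C_\phi t^{1/6}$ for almost every $t$. Testing $v_t+\dv(uv)=\frac12v^2+F$ with $\phi$, we arrive at
\begin{equation*}
 \norm{\phi}_2\big(o(1)+Ct\big)\ge\int\phi v(t)\,dx\ge t\Big(\frac12-C\norm{\phi}_2-C_\phi t^{1/6}\Big)-o(1).
\end{equation*}
This is false if first $\norm{\phi}_2$, then $t$, and then $\epsi$ are chosen small.
\end{proof}

\section{From Eulerian to Lagrangian coordinates on the line}

Let $n=1$ and $u_0\in H^1(\Real)$. We recall the $\alpha$-dissipative solution of \cite[Sec.~2]{GHR15}, with initial energy measure $u_{0,x}^2\,dx$. Let $y_0$ be the inverse of $x\mapsto x+\int_{-\infty}^xu_{0,x}^2\,dx'$. The functions $(y,U,\bar h)$ of $(t,\xi)$ have initial values $(y_0,u_0\circ y_0,1-y_{0,\xi})$ and solve
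\begin{equation}\label{eq:lag}
 y_t=U,\qquad U_t=-Q,\qquad U_{\xi t}=\tfrac12\bar h+fy_\xi,\qquad\bar h_t=2fU_\xi,
\end{equation}
except that $\bar h(\cdot,\xi)$ is multiplied by $1-\alpha$ each time $y_\xi(\cdot,\xi)$ reaches zero. Here
\begin{equation}\label{eq:fQ}
\begin{aligned}
 f&=U^2-\frac14\int\exp(-\abs{y(\xi)-y(\xi')})\,(2U^2y_\xi+\bar h)(\xi')\,d\xi',\\
 Q&=-\frac14\int\sign(\xi-\xi')\exp(-\abs{y(\xi)-y(\xi')})\,(2U^2y_\xi+\bar h)(\xi')\,d\xi'.
\end{aligned}
\end{equation}
It is proved in \cite{GHR15} that this problem has a unique global solution such that, locally uniformly in time, $y-\xi$ is bounded, $U$, $y_\xi-1$, and $U_\xi$ are bounded in $L^2\cap L^\infty$, and $\bar h$ is bounded in $L^1\cap L^\infty$. The Eulerian solution is defined by $u(t,y(t,\xi))=U(t,\xi)$.

\begin{theorem}\label{th:line}
Let $n=1$ and $\rho_0=0$ in Theorem \ref{th:limit}. Then the whole sequence $u^j$ converges, locally uniformly and in the sense of that theorem, to the $\alpha$-dissipative solution of the CH equation of \cite{GHR15}, with $\alpha=\alpha(\gamma)$.
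\end{theorem}

\begin{proof}
It suffices to identify the limit $u$ of a convergent subsequence. Fix $T>0$; constants may now depend on $T$. On the line, $u^j$, $P^j$, and $P^j_x$ are uniformly bounded, and $u^j\to u$ locally uniformly. By Theorem \ref{th:limit} and the decay of $G$, we have $(P^j,P_x^j)\to(P,P_x)$ in $L^1((0,T);L^\infty_\loc(\Real))$.

Let $y^j$ be the characteristics of $u^j$ with $y^j(0,\cdot)=y_0$, and set
\begin{equation*}
 U^j=u^j\circ y^j,\quad f^j=F^j\circ y^j,\quad J^j=y^j_\xi,\quad W^j=U^j_\xi,\quad r^j=(\rho^j\circ y^j)J^j.
\end{equation*}
Let also $h^j=(e^j\circ y^j)J^j$ and $\Gamma^j=\Psi(W^j,r^j)/J^j$. Omitting the index $j$, we get from \eqref{eq:rho}, \eqref{eq:v}, \eqref{eq:e}, and \eqref{eq:law} that $r_t=0$, $h_t\le2fW$, and
\begin{equation}\label{eq:particle}
 J_t=W,\qquad W_t=\frac{W^2-2\gamma rW+r^2}{2J}+fJ,\qquad\Gamma_t=f\,\Theta(W,r).
\end{equation}
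As $Jh=W^2+r^2$, Gronwall's lemma gives
\begin{equation}\label{eq:Jh}
 (J^j+h^j)(t,\xi)\le C(J^j+h^j)(0,\xi),
\end{equation}
and $(J^j+h^j)(0,\cdot)\to1$ in $L^1_\loc(\Real)$. Hence the $y^j$ are equicontinuous on compact sets. Along a further subsequence, $y^j\to y$ and $U^j\to U=u\circ y$ locally uniformly. Then $y_t=U$, $U_t=-P_x\circ y$, and $f^j(\cdot,\xi)\to f(\cdot,\xi)=F\circ y$ in $L^1(0,T)$ for every $\xi$. Since $y_0^{-1}$ is absolutely continuous, we may also assume that, for almost every $\xi$, we have $y_{0,\xi}>0$, $r^j\to0$, and $W^j(0)\to U_\xi(0)$.

Fix such a $\xi$. By \eqref{eq:particle} and \eqref{eq:Jh}, the functions $(J^j,W^j,\Gamma^j)$ are uniformly Lipschitz in $t$. Let $(J,W,\Gamma)$ be any uniform limit point. Then $W^2\le CJ$. On the set $\{J>0\}$, put $\bar h=W^2/J$. There
\begin{equation*}
 W_t=\tfrac12\bar h+fJ,\qquad\bar h_t=2fW,\qquad\Gamma=\beta_\alpha(W)/J,
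\end{equation*}
and $z=\sqrt J$ solves the linear equation $z_{tt}=\frac12fz$, with $\bar h=4z_t^2$. Suppose $J$ reaches zero at time $\tau$. Then $z_t(\tau-)<0$, by uniqueness for this equation. Hence $W<0$ just before $\tau$, $\bar h(\tau-)>0$, and
\begin{equation*}
 \Gamma(\tau)=(1-\alpha)\bar h(\tau-).
\end{equation*}

If $\gamma<1$, then $q>0$ and $\chi\le1$, so \eqref{eq:particle} gives $W_t\ge\frac12\Gamma+fJ$ in the limit. This is positive near $\tau$. Thus $W$ and $J$ are positive just after $\tau$, and $\bar h(\tau+)=\Gamma(\tau)=(1-\alpha)\bar h(\tau-)$. The zeros of $J$ do not accumulate, by Sturm's comparison theorem.

If $\gamma\ge1$, then $\Gamma\ge0$ and $\Gamma(\tau)=0$. We have $0\le\Theta(W,r)\le2W_+$, and $W_+^2=J\Gamma$ in the limit. Hence $(J+\Gamma)_t\le C(J+\Gamma)$, so that $J=W=0$ for $t\ge\tau$. We set $\bar h=0$ there.

In both cases $(J,W,\bar h)$ obeys the last two equations of \eqref{eq:lag} and the jump rule. These determine it from $f$ and the initial values, so the limit point is unique. By \eqref{eq:Jh} and dominated convergence, $J=y_\xi$ and $W=U_\xi$. For almost every $\xi$ there are only finitely many times with $J=0$ and $\bar h\ne0$. For almost every $t$, the change of variables $x=y(t,\xi)$ therefore takes $\bar h\,d\xi$ to $u_x^2\,dx$, and $f$ and $P_x\circ y$ are given by \eqref{eq:fQ}.

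It remains to check the bounds. The functions $y-\xi$ and $y_\xi+\bar h$ are bounded, the latter by \eqref{eq:Jh}. Since $u$ and $F$ are bounded in $H^1$, it follows that $U$ and $f$ are bounded in $L^2\cap L^\infty$. Finally, $\int\bar h\,d\xi\le E(0)$ and $U_\xi^2=y_\xi\bar h$ give the remaining bounds. Thus $(y,U,\bar h)$ is the solution of \cite{GHR15}.
\end{proof}

\end{document}
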